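# One-cusped Hilbert modular manifolds and their cusp cross-sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** McReynolds characterized the torus bundles that occur as one of the cusps of a possibly singular Hilbert modular variety. He left open whether a nonsingular one-cusped Hilbert modular variety exists. We show that such manifolds exist. For large classes of torus bundles, over fields of every degree, we give necessary and sufficient conditions for being the only cusp of a nonsingular Hilbert modular variety. We also determine exactly which fields of class number one admit one-cusped manifolds. All results are unconditional.

## 1. Introduction

Let $k$ be a totally real field of degree $n\ge2$, with ring of integers $O$ and unit group $U$. Write $k_+$ and $U^+$ for the totally positive elements of $k^\times$ and $U$. Write $\mathrm{Cl}^+$ for the narrow class group and $F_{\mathfrak p}=O/\mathfrak p$. A prime is *dyadic* if it divides $2$.

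Let $G=\mathrm{PGL}_2^+(k)$ be the group of matrices with totally positive determinant, modulo scalars. A *Hilbert modular group* is a subgroup $\Lambda<G$ commensurable with $\mathrm{PSL}_2(O)$. If $\Lambda$ is torsion free, $\Lambda\backslash(\mathbf H^2)^n$ is a *Hilbert modular manifold*.

The cusps are the $\Lambda$-orbits on $\mathbf P^1(k)$. The stabilizer $\Lambda_\infty$ consists of maps $z\mapsto\eta z+b$. Its translations form a lattice $M\subset k$, and its multipliers $\eta$ form a finite-index subgroup $V<U^+$. We call $(M,V)$ the *type* of the cusp. Let $N(M,V)$ be the cusp cross-section with fundamental group $M\rtimes V$. It is a $T^n$-bundle over $T^{n-1}$, and a Sol manifold when $n=2$.

A closed manifold *bounds* if it is diffeomorphic to the cusp cross-section of a one-cusped Hilbert modular manifold.

The definition in [M1] takes $\Lambda<\mathrm{PSL}_2(k)$. We use $G$ because multipliers in $\mathrm{PSL}_2(k)$ are squares, whereas the arithmetic torus bundles of [M1] allow all totally positive units. Our obstructions hold under either convention, and Theorem 5 gives examples inside $\mathrm{PSL}_2(O)$.

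### Previous results

The main theorem of McReynolds [M1] says that a virtual torus bundle is a cusp cross-section of some Hilbert modular variety over $k$ exactly when it is $k$-arithmetic. It controls neither torsion nor the number of cusps. The methods of [M2] remove torsion from realization theorems of this kind, but do not control the number of cusps.

For $n=2$, [M1] also shows that a bounding Sol manifold has integral signature defect $\delta$. It leaves open whether any one-cusped Hilbert modular manifold exists.

Assuming GRH, Petersen [P] found infinitely many maximal one-cusped subgroups of $\mathrm{PSL}_2(O)$ when $k$ has class number one. These groups may have torsion. In rank one, one-cusped manifolds of real dimension four are due to Kolpakov–Martelli and to Deraux and Stover. According to [DS], no rank-one example of higher dimension is known.

I know of no earlier torsion-free one-cusped Hilbert modular group in the literature.

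### New results

Consider the following condition on a finite-index subgroup $V<U^+$.

> **(D)** For some dyadic prime $\mathfrak p$, every element of $V$ is $\equiv1\pmod{\mathfrak p}$, and the reduction map $U^+/V\to F_{\mathfrak p}^\times$ is a split surjection.

**Theorem 1 (cross-sections, any degree).** Suppose $U^+=U^2$. Let $\mathfrak a$ be a fractional ideal and let $V<U^+$ have odd index. Then $N(\mathfrak a,V)$ bounds if and only if $\mathrm{Cl}^+$ has exponent at most $2$ and (D) holds. In that case it bounds manifolds of arbitrarily large volume.

For surfaces we can drop the hypotheses on $U^+$ and on the index.

**Theorem 2 (Sol manifolds).** Let $k=\mathbf Q(\sqrt D)$ with $D>1$ squarefree, $D\equiv1\pmod4$ and $D\not\equiv9\pmod{24}$. Let $\varepsilon>1$ be the fundamental unit, $\mathfrak a$ a fractional ideal, and $V<U^+$ any finite-index subgroup. Then $N(\mathfrak a,V)$ bounds if and only if all of the following hold:

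1. $\mathrm{Cl}^+$ has exponent at most $2$.
2. $\varepsilon^3\not\equiv1\pmod 4$, and $V=\langle\varepsilon^{2m}\rangle$ with $m$ odd.
3. If $D\equiv5\pmod 8$, then $\varepsilon\not\equiv1\pmod2$ and $m\equiv\pm3\pmod 9$.

For example, taking $D=5$, the torus bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^m$ bounds if and only if $m\equiv\pm3\pmod{18}$.

The next theorem uses a hypothesis that holds whenever the class number is odd or $U^+=U^2$:

> **(∗)** For every $\eta\in U^+\setminus U^2$, the extension $k(\sqrt\eta)/k$ is ramified.

**Theorem 3 (fields).** Assume (∗). A one-cusped Hilbert modular manifold over $k$ exists if and only if $\mathrm{Cl}^+$ has exponent at most $2$ and $U\to F_{\mathfrak p}^\times$ is onto for some dyadic $\mathfrak p$. In that case there are infinitely many.

For class number one, only the dyadic condition remains. Thus every real quadratic field of class number one has such a manifold, except those with $D\equiv5\pmod 8$ and $\varepsilon\equiv1\pmod2$, such as $\mathbf Q(\sqrt{37})$.

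The field $\mathbf Q(\zeta_{256})^+$ has class number one [Mi] and dyadic residue field $\mathbf F_2$. So there are one-cusped Hilbert modular manifolds of real dimension $128$. The recent preprint [GS] on $\mathbf Q(\zeta_{512})^+$ raises this to $256$.

The obstructions hold for every field and every cusp type.

**Theorem 4 (obstructions).** Suppose a one-cusped Hilbert modular manifold has cusp type $(M,V)$. Let $R=\{x\in k:xM\subset M\}$.

- (a) The narrow class group $\mathrm{Pic}^+(R)$, and hence its quotient $\mathrm{Cl}^+$, has exponent at most $2$.
- (b) Condition (D) holds.
- (c) If $n=2$, then $V=\langle u^2\rangle$ for a unit $u$. Moreover, $\delta(M,V)\in8\mathbf Z$ if $\mathrm{Nm}\,u=-1$, and $\delta(M,V)\in4+8\mathbf Z$ if $\mathrm{Nm}\,u=1$.

Part (c) sharpens the obstruction $\delta\in\mathbf Z$ of [M1]. Part (a) shows that bounding is very rare.

**Corollary.** For every $\epsilon>0$, only $O_\epsilon((\log T)^{2+\epsilon})$ diffeomorphism types of Sol torus bundles with monodromy trace in $(2,T]$ bound. (Each integer trace in this range gives at least one type.)

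**Theorem 5.** For $k=\mathbf Q(\sqrt{13})$, the group $\mathrm{PSL}_2(O)$ contains an infinite descending chain of torsion-free one-cusped subgroups of finite index. The first has index $12$.

The sufficiency statements in Theorems 1 and 2 concern fractional ideals. We do not classify all bounding cross-sections.

### The type is a topological invariant

The lattice $M$ is the largest abelian normal subgroup of $\Lambda_\infty$. The action of $V=\Lambda_\infty/M$ on $M\otimes\mathbf Q$ generates the algebra $k$, because proper subfields have smaller unit rank. So the fundamental group of a cross-section determines $(k,M,V)$, up to field isomorphism and scaling of $M$. We may therefore apply Theorem 4 to decide that a given $N(\mathfrak a,V)$ does not bound.

## 2. Involutions in transitive groups

All actions on products in this section are coordinatewise, and all products are finite. An element of $\mathrm{PGL}_2(F)$ that interchanges two points of $\mathbf P^1(F)$ is conjugate to $z\mapsto c/z$. It is therefore an involution, and it inverts the torus fixing those two points.

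**Lemma 2.1.** Let a group $P$ act transitively on $Y=\prod Y_i$, where each $|Y_i|$ is finite and even. Then some $g\in P$ interchanges two distinct points in every $Y_i$.

*Proof.* The set of pairs $(a,b)\in Y^2$ with $a_i\ne b_i$ for all $i$ has size an odd multiple of $|Y|$. Each $P$-orbit in it has size divisible by $|Y|$. Transposition permutes the orbits and preserves their sizes, so it fixes some orbit. ∎

**Lemma 2.2.** Let a profinite group $P$ act continuously and transitively on $X=\prod X_i$, and let $x\in X$. Suppose each factor is of one of the following kinds:

- (i) a two-point set;
- (ii) $\mathbf P^1(F)$, where $F$ is finite of odd order and $P$ acts through $\mathrm{PGL}_2(F)$;
- (iii) $\mathbf P^1(F)$, where $F/\mathbf Q_2$ is finite, $P$ acts through $\mathrm{PGL}_2(F)$, and the image of the stabilizer $P_x$ there is not a pro-$2$ group.

Then some element of $P$ acts with order exactly $2$ on every $X_i$.

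The proof uses the classical transitivity arguments of Witt and Gleason.

*Proof.* We may assume that the action is faithful. By Lemma 2.1 we may also assume that some factor is of kind (iii). A subscript $i$ denotes the image on $X_i$. Use coordinates with $x_i=\infty$.

The group $P_x$ is metabelian, so Hall's theorems for prosolvable groups apply. Let $S$ be a Hall $2'$-subgroup of $P_x$, and let $Y_i\subset X_i$ be its fixed set. Let $I$ be the set of indices for which $S_i$ contains a nontrivial translation. These indices are of kind (ii), and for them $Y_i=\{x_i\}$.

For $i\notin I$, the group $S_i$ is either trivial, or abelian with exactly two fixed points. It is nontrivial in kind (iii). So $|Y_i|$ is finite and even for all $i\notin I$.

*Step 1: indices outside $I$.* The normalizer of $S$ is transitive on $\prod Y_i$. Indeed, if $S$ fixes $hx$, then $h^{-1}Sh\subset cSc^{-1}$ for some $c\in P_x$. Equality holds because $P$ is profinite. Thus $hc$ normalizes $S$ and sends $x$ to $hx$.

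By Lemma 2.1, some $g$ normalizing $S$ interchanges two points of $Y_i$ for every $i\notin I$. For these $i$, the element $g_i$ is an involution inverting $S_i$. Put
$$S^0=\{s\in S:s_i=1\text{ for all }i\notin I\},\qquad J=\{i\in I:S^0_i\neq1\}.$$
Then $s\cdot gsg^{-1}\in S^0$ for all $s\in S$.

*Step 2: indices in $I\setminus J$.* Here $g_i$ fixes $\infty$ and inverts $S_i$, which contains a nontrivial translation. So $g_i$ has multiplier $-1$ and is an involution.

*Step 3: indices in $J$.* Here $S_i^0$ is a nontrivial normal subgroup of $S_i$. It contains a nontrivial translation: if necessary, take a commutator with a translation in $S_i$.

Let $Q\supset S^0$ be the normal subgroup of $P$ acting trivially outside $J$. We claim that $Q$ is transitive on $X_J=\prod_{i\in J}X_i$.

Order $J$, fix $i\in J$, and let $P'$ be the stabilizer in $P$ of the earlier points $x_j$. Then $P'$ is transitive on $X_i$, so all orbits of its normal subgroup $Q\cap P'$ on $X_i$ have the same size. This subgroup contains an element acting as a translation of prime order $p$, with $x_i$ as its only fixed point. Hence the orbit of $x_i$ has size $\equiv1\pmod p$, while any other orbit would have size $\equiv0$. So there is only one orbit, and the claim follows by induction along $J$.

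We have $g\notin Q$ and $g^2\in Q$. Apply Lemma 2.1 to the transitive action of $\langle Q,g\rangle$ on $(\langle Q,g\rangle/Q)\times X_J$. It gives an element of $gQ$ that is an involution at every $i\in J$. This element agrees with $g$ at all other indices. ∎

## 3. Proof of Theorem 4(a) and (b)

Let $\mathbf A$ be the ring of finite adeles of $k$, and put
$$\mathcal G=\{g\in \mathrm{GL}_2(\mathbf A):\det g\in k_+\}/k^\times .$$
Topologize $\mathcal G$ so that $\mathrm{SL}_2(\mathbf A)/\{\pm1\}$ is an open subgroup. By strong approximation, $G$ is dense in $\mathcal G$.

Let $\Lambda$ be a Hilbert modular group. By Serre [S], every finite-index subgroup of $\mathrm{SL}_2(O)$ is a congruence subgroup. So $\Lambda$ contains the image of the principal congruence subgroup of some level $\mathfrak n$.

Let $K(\mathfrak n)<\mathrm{SL}_2(\widehat O)$ be the corresponding open subgroup. The closure of $\Lambda$ is the profinite open subgroup $K=\Lambda K(\mathfrak n)$ of $\mathcal G$, and $K\cap G=\Lambda$.

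The next lemma is a form of Eichler's embedding argument.

**Lemma 3.1.** If $K$ contains an element of trace zero, then $\Lambda$ contains an involution.

*Proof.* Let $g$ have trace zero and determinant $d\in k_+$. Put $g_0=\left(\begin{smallmatrix}0&-d\\1&0\end{smallmatrix}\right)$. Then $g=hg_0h^{-1}$ with $h\in\mathrm{GL}_2(\mathbf A)$. The local conjugators can be chosen integral and invertible almost everywhere, since $g$ is nonscalar modulo almost every prime.

The centralizer of $g_0$ is the group of finite ideles of $L=k(\sqrt{-d})$, and the determinant on it is the norm. The quadratic idele class character of $L/k$ is nontrivial at the real places. So class field theory gives $\det h=c\,\mathrm{Nm}_{L/k}(z)$ for some $c\in k^\times$ and some finite idele $z$ of $L$.

Thus $h=h_1\,\mathrm{diag}(c,1)\,z$ with $h_1\in\mathrm{SL}_2(\mathbf A)$. Consequently $g=h_1g_1h_1^{-1}$ for an involution $g_1\in G$. Write $h_1=\kappa\gamma$ with $\kappa\in K(\mathfrak n)$ and $\gamma\in \mathrm{SL}_2(k)$. Then $\gamma g_1\gamma^{-1}=\kappa^{-1}g\kappa$ lies in $K\cap G=\Lambda$. ∎

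Now suppose $\Lambda$ has one cusp, of type $(M,V)$. Then
$$\mathcal G=KG=KG_\infty. \tag{1}$$
The translations in $K$ form the closure $\widehat M\subset\mathbf A$ of $M$.

Let $\mathcal T$ be the diagonal subgroup of $\mathcal G$, and identify $T=\mathcal T\cap G$ with $k_+$ by the multiplier. Let $\widetilde H<\mathcal T$ be the group of diagonal parts of upper triangular elements of $K$. Let $H<\mathbf A^\times$ be its group of multipliers. Since $H$ preserves $\widehat M$, we have $V\subset H\subset\widehat R^\times$.

By (1), $\mathcal T=\widetilde HT$. Also $\widetilde H\cap T=V$. Indeed, $\mathbf A=k+\widehat M$, so an upper triangular element of $K$ with rational diagonal part can be moved into $K\cap G$ by a translation in $\widehat M$.

Hence $\mathcal T/\widetilde H\cong k_+/V$. Composing with $t\mapsto\mathrm{diag}(t,t^{-1})$ gives a homomorphism
$$s:\mathbf A^\times\to k_+/V\qquad\text{with}\qquad t^2\in s(t)H. \tag{2}$$
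Since $\mathrm{Pic}^+(R)=\mathbf A^\times/k_+\widehat R^\times$, this proves (a).

**Proposition 3.2.** If $H$ has nontrivial image in $F_{\mathfrak p}^\times$ for every dyadic $\mathfrak p$, then $\Lambda$ contains an involution.

*Proof.* By (1), $K$ is transitive on $\prod_{\mathfrak l\mid2\mathfrak n}\mathbf P^1(k_{\mathfrak l})$. For dyadic $\mathfrak l$, put $X_{\mathfrak l}=\mathbf P^1(k_{\mathfrak l})$.

For odd $\mathfrak l\mid\mathfrak n$, the compact group $K$ fixes a vertex or preserves an edge of the Bruhat–Tits tree. In the first case let $X_{\mathfrak l}\cong\mathbf P^1(F_{\mathfrak l})$ be the set of neighbours of the vertex. Otherwise let $X_{\mathfrak l}$ be the two endpoints of the edge. In either case $X_{\mathfrak l}$ is a $K$-equivariant quotient of $\mathbf P^1(k_{\mathfrak l})$.

The dyadic groups $F_{\mathfrak p}^\times$ have odd order, so the hypothesis makes Lemma 2.2 applicable, with $x$ the image of $\infty$. We obtain $g\in K$ acting with order $2$ on each $X_{\mathfrak l}$. Replacing $g$ by its $2$-part, we may assume that it topologically generates a pro-$2$ group.

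Let $\mathfrak l\mid\mathfrak n$ have odd residue characteristic $p$. Then $g_{\mathfrak l}^2$ lies in a pro-$p$ subgroup of $\mathrm{PGL}_2(k_{\mathfrak l})$. In the vertex case it lies in the congruence kernel. In the edge case, $g_{\mathfrak l}$ has the form $\left(\begin{smallmatrix}\varpi a&b\\ \varpi c&\varpi d\end{smallmatrix}\right)$, with $\varpi$ a uniformizer, $a,d$ integral and $b,c$ units. Then $g_{\mathfrak l}^2/\varpi$ is a scalar times a unipotent matrix modulo $\varpi$.

It follows that $g_{\mathfrak l}^2=1$. So $g_{\mathfrak l}$ is an involution, and has trace zero, at every $\mathfrak l\mid2\mathfrak n$.

For $\mathfrak l\nmid2\mathfrak n$, the image of $K$ is compact and contains $\mathrm{PSL}_2(O_{\mathfrak l})$. It therefore lies in $\mathrm{PGL}_2(O_{\mathfrak l})$. Every coset of $\mathrm{SL}_2(O_{\mathfrak l})$ in $\mathrm{GL}_2(O_{\mathfrak l})$ contains a matrix of trace zero. Multiplying $g$ by an element of $\prod_{\mathfrak l\nmid2\mathfrak n}\mathrm{SL}_2(O_{\mathfrak l})\subset K(\mathfrak n)$ makes its trace zero everywhere. Now apply Lemma 3.1. ∎

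If $\Lambda$ is torsion free, we conclude that $H\equiv1\pmod{\mathfrak p}$ for some dyadic $\mathfrak p$. In particular $V\equiv1\pmod{\mathfrak p}$.

For $y\in F_{\mathfrak p}^\times$, let $t(y)\in O_{\mathfrak p}^\times\subset\mathbf A^\times$ be the Teichmüller lift of the unique square root of $y$. By (2), $s(t(y))$ lies in $U^+/V$ and reduces to $y$. So $y\mapsto s(t(y))$ is a section of the reduction map. This proves (b). ∎

## 4. Proof of Theorem 4(c)

Let $n=2$ and $V=\langle\eta\rangle$, and let $W$ be the one-cusped manifold. After conjugating by a translation, $\Lambda_\infty=M\rtimes V$. We use the following results of Hirzebruch [H, §§2–3].

**(H1)** The manifold $W$ has a smooth compactification $Z=W\cup E$, where $E$ is a negative definite cycle of $r$ rational curves. A neighbourhood of $E$ is a quotient $\widetilde{\mathcal U}/V$. Here $\widetilde{\mathcal U}$ is obtained by adding an infinite chain of rational curves to a horoball modulo $M$, and $V$ shifts the chain. The form $dz_1\wedge dz_2$ trivializes $K_Z+E$ near $E$.

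**(H2)** There are integers $b_1,\dots,b_r\ge2$, given by the periodic continued fraction of $(M,V)$, such that
$$E^2=\sum(2-b_j),\qquad 3\delta(M,V)=\sum(3-b_j).$$
Up to conjugation, inversion and transposition, $\eta$ acts on $M$ by $\prod\left(\begin{smallmatrix}b_j&-1\\1&0\end{smallmatrix}\right)$. Passing to a subgroup of index $m$ in $V$ repeats the sequence $m$ times.

**(H3)** $\operatorname{sign}W=\delta(M,V)$. Also, $\delta(M,V)=0$ if a unit of norm $-1$ preserves $M$.

The argument below is a holomorphic version of Rokhlin's theorem.

The rule $\lambda^2\mapsto\operatorname{sgn}\mathrm{Nm}\,\lambda$ defines a character of the subspace $k^{\times2}/k_+^2$ of the $\mathbf F_2$-vector space $k_+/k_+^2$. Let $\theta:k_+\to\{\pm1\}$ be any extension of it. Writing $'$ for Galois conjugation, the expression
$$\theta(\det g)\,\mathrm{Nm}(\det g)^{-1/2}(cz_1+d)(c'z_2+d'),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix},$$
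is an automorphy factor that is trivial on scalars. It defines a line bundle $\omega$ on $W$ with $\omega^2=K_W$.

On $M\rtimes V$ this factor is $\theta$ of the multiplier. So $\omega$ extends over $E$ as a flat bundle, and $\omega^2=K_Z+E$ by (H1). Sections of $\omega|_E$ pull back to constants on the infinite chain. Therefore
$$h^0(\omega|_E)=\begin{cases}1&\text{if }\theta(\eta)=1,\\0&\text{if }\theta(\eta)=-1.\end{cases}$$

Write $\delta=\delta(M,V)$. By (H2), (H3) and additivity of the signature, $E^2=3\delta-r$ and $\operatorname{sign}Z=\delta-r$. Riemann–Roch and the identity $K_Z^2-8\chi(\mathcal O_Z)=\operatorname{sign}Z$ give
$$\chi(\omega)=\chi(\mathcal O_Z)+\frac{E^2-K_Z^2}{8}=\frac{E^2-\operatorname{sign}Z}{8}=\frac\delta4 .$$

Now consider the exact sequence
$$0\to H^0(\omega(-E))\to H^0(\omega)\to H^0(\omega|_E)\to H^1(\omega(-E))\xrightarrow{f}H^1(\omega).$$
Serre duality gives $H^i(\omega(-E))=H^{2-i}(\omega)^*$. Hence
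$$\chi(\omega)\equiv h^0(\omega|_E)+\operatorname{rank}f\pmod 2.$$
Under this duality, $f$ is the bilinear form on $H^1(\omega(-E))$ given by cup product followed by $H^2(K_Z-E)\to H^2(K_Z)=\mathbf C$. This form is alternating, so $f$ has even rank.

Thus $\delta/4$ is an integer, and it is odd exactly when $\theta(\eta)=1$. If $\eta$ were not a square in $k$, we could choose $\theta(\eta)$ to have either sign, which is a contradiction. So $\eta=u^2$ and $\theta(\eta)=\mathrm{Nm}\,u$. This proves (c). ∎

## 5. The construction

Throughout this section assume that (∗) holds, that $\mathrm{Cl}^+$ has exponent at most $2$, and that $\mathfrak p$ is a dyadic prime with $U\to F_{\mathfrak p}^\times$ onto.

Put $q=|F_{\mathfrak p}|$. Fix a fractional ideal $\mathfrak a$ and put $\mathfrak b=\mathfrak a\mathfrak p^{-1}$. Let $k^\sharp$ be the narrow Hilbert class field of $k$.

A *good prime* is a totally positive generator $\pi$ of a prime ideal that does not divide $2(q+1)$ and does not occur in $\mathfrak b$. By Dirichlet's theorem for ray classes, every invertible residue class modulo a nonzero ideal contains good primes of arbitrarily large norm.

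We combine two known sources of one-cusped orbifolds: Atkin–Lehner extensions, and units that generate residue groups, as in [P]. We use the following elementary principle.

> **(P)** Suppose $\Gamma$ has one cusp and acts on a finite set on which $\Gamma_\infty$ is transitive. Then a point stabilizer $\Lambda$ has one cusp, since $\Gamma=\Lambda\Gamma_\infty$.

### 5.1 A one-cusped orbifold

Let $\Pi$ be a finite set of good primes generating distinct ideals. Define $K_{\mathfrak l}<\mathrm{PGL}_2(k_{\mathfrak l})$ as follows.

- For $\mathfrak l$ outside $\Pi$, it is the stabilizer of the homothety class of $\mathfrak b_{\mathfrak l}\oplus O_{\mathfrak l}$.
- For $\pi\in\Pi$, it is $I_\pi\rtimes\langle w_\pi\rangle$. Here $I_\pi$ is the image of the matrices in $\mathrm{GL}_2(O_\pi)$ that are upper triangular modulo $\pi$, and $w_\pi=\left(\begin{smallmatrix}0&-1\\ \pi&0\end{smallmatrix}\right)$.

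Each $K_{\mathfrak l}$ is transitive on $\mathbf P^1(k_{\mathfrak l})$, and the stabilizer of $\infty$ is $\mathfrak b_{\mathfrak l}\rtimes O_{\mathfrak l}^\times$. So
$$\Gamma^*=\{g\in G:g\in K_{\mathfrak l}\text{ for all }\mathfrak l\}$$
is a Hilbert modular group with $\Gamma^*_\infty=\mathfrak b\rtimes U^+$.

This group has one cusp. Given $g\in\mathrm{SL}_2(k)$, write $g=\kappa_{\mathfrak l}\beta_{\mathfrak l}$ with $\kappa_{\mathfrak l}\in K_{\mathfrak l}$ and $\beta_{\mathfrak l}(z)=t_{\mathfrak l}z+b_{\mathfrak l}$. Take $\beta_{\mathfrak l}=1$ for almost all $\mathfrak l$. Comparing determinants shows that $t_{\mathfrak l}$ has even valuation outside $\Pi$. So the ideal of the idele $(t_{\mathfrak l})$ has a totally positive generator $c$.

Choose $b\in k$ with $t_{\mathfrak l}b+b_{\mathfrak l}\in\mathfrak b_{\mathfrak l}$ for all $\mathfrak l$, and put $\beta(z)=c(z-b)$. Then $g\beta^{-1}$ lies in $\Gamma^*$ and sends $\infty$ to $g\infty$, as required.

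Let $\Sigma<k_+/k^{\times2}$ consist of the classes $d$ with $k(\sqrt d)/k$ unramified. The class group has exponent at most $2$, so class field theory gives $|\Sigma|=h$, the class number.

The classes in $k_+/k^{\times2}$ with even valuation everywhere form a group of order at most $h\,|U^+/U^2|$. This group contains $\Sigma$ and $U^+/U^2$, which meet trivially by (∗). It is therefore their direct product. Hence
$$\det\Gamma^*\subset (U^+/U^2)\times\Sigma\times\langle\Pi\rangle .$$
Let $\Gamma$ be the kernel of the resulting homomorphism $\Gamma^*\to U^+/U^2$. By (P), $\Gamma$ has one cusp, and $\Gamma_\infty=\mathfrak b\rtimes U^2$.

The kernel of $\det$ has index at most $2^{|\Pi|}h$ in $\Gamma$, and index $\prod_\pi(\mathrm{Nm}\,\pi+1)$ in $\mathrm{PSL}(\mathfrak b\oplus O)$. So, for a constant $c_0>0$ independent of $\Pi$,
$$\operatorname{covol}\Gamma\ \ge\ c_0\prod_{\pi\in\Pi}\frac{\mathrm{Nm}\,\pi+1}{2}. \tag{3}$$

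### 5.2 The subgroup $\Lambda$

Let $C<\mathrm{PGL}_2(F_{\mathfrak p})$ be a nonsplit torus. It has odd order $q+1$ and is simply transitive on $\mathbf P^1(F_{\mathfrak p})$. So the affine group of $F_{\mathfrak p}$ is simply transitive on $\Omega_{\mathfrak p}=\mathrm{PGL}_2(F_{\mathfrak p})/C$. The group $\Gamma$ acts on $\Omega_{\mathfrak p}$ by reduction, and $\Gamma_\infty$ maps onto the affine group.

For $\pi\in\Pi$, define $\mu_\pi:I_\pi\to F_\pi^\times$ by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto a/d$. Its kernel is a pro-$p$ group, where $p$ is the residue characteristic. Conjugation by $w_\pi$ inverts $\mu_\pi$.

Given a subgroup $W_\pi<F_\pi^\times$, we therefore get an action of $K_\pi$ on $F_\pi^\times/W_\pi$. The group $I_\pi$ acts by multiplication through $\mu_\pi$, and $w_\pi$ acts by inversion. Let $\Omega_\pi$ be the subgroup of squares in $F_\pi^\times/W_\pi$.

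Define $\Lambda<\Gamma$ as the simultaneous stabilizer of $C\in\Omega_{\mathfrak p}$ and of $1\in F_\pi^\times/W_\pi$ for all $\pi\in\Pi$. We now restrict the choices so as to remove involutions.

Let $Y<O_{\mathfrak p}^\times$ be the group of units that are squares modulo $\mathfrak p^2$. It contains $1+4O_{\mathfrak p}$. It is a proper subgroup, because $(O/\mathfrak p^2)^\times$ has even order.

**If $-1\notin Y$,** put $\pi_0=1$. In this case $\pi_0$ is not included in $\Pi$.

**If $-1\in Y$,** choose a unit $u$ with $\sqrt u\notin k^\sharp$, taking $u=-1$ whenever possible. Such a unit exists. If $U^+=U^2$, then units of all signatures exist, $k^\sharp$ is totally real, and $u=-1$ works. Otherwise (∗) provides $u$.

For totally positive odd $\alpha$, the quadratic symbol $(u/\alpha)$ defines a character of $(O/4)^\times$. It is nontrivial because $\sqrt u\notin k^\sharp$. A group is not the union of two proper subgroups, so there is a good prime $\pi_0\notin Y$ modulo which $u$ is a nonsquare.

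Include $\pi_0$ in $\Pi$, and let $W_{\pi_0}$ be the subgroup of elements of odd order. Then $\Omega_{\pi_0}$ is a cyclic $2$-group generated by $u^2$. It is trivial if $u=-1$.

**In both cases,** we require every other $\pi\in\Pi$ to satisfy $\pi\equiv1\pmod{4\pi_0}$, with $W_\pi$ of odd index.

**Proposition 5.1.** Suppose in addition that:

- (i) the map $\rho:U^2\to F_{\mathfrak p}^\times\times\prod_{\pi\in\Pi}\Omega_\pi$ is onto;
- (ii) for each prime $\ell\mid q+1$, some $W_\pi$ has order prime to $\ell$.

Then $\Lambda$ is torsion free, has one cusp, and satisfies $\Lambda_\infty=\mathfrak a\rtimes\ker\rho$.

*Proof. One cusp.* We first check that $\Gamma$ preserves each $\Omega_\pi$. This is clear when $W_\pi$ has odd index.

At $\pi_0$, the other members of $\Pi$ are local squares. So are the elements of $\Sigma$, since principal primes split in the Hilbert class field. Thus for $\gamma\in\Gamma$, whichever of $\gamma$ and $\gamma w_{\pi_0}$ lies in $I_{\pi_0}$ has square determinant. Its value under $\mu_{\pi_0}$ is then a square, as needed.

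By (i), $\Gamma_\infty$ is transitive on $\Omega_{\mathfrak p}\times\prod\Omega_\pi$, with stabilizer $\mathfrak p\mathfrak b\rtimes\ker\rho$. Now apply (P).

*No odd torsion.* Let $\gamma\in\Lambda$ have odd prime order $\ell$. The kernel of reduction at $\mathfrak p$ is pro-$2$, so $\ell$ divides $|C|=q+1$. For every $\pi\in\Pi$ we have $\gamma\in I_\pi$ and $\pi\nmid\ell$. Hence $\mu_\pi(\gamma)\in W_\pi$ has order $\ell$. This contradicts (ii).

*No involutions.* Let $\gamma\in\Lambda$ be an involution. Its reduction at $\mathfrak p$ is trivial, since $|C|$ is odd. In a basis of the local lattice, it is therefore represented by $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ with $a$ a unit and $b,c\in\mathfrak p$. So
$$-\det\gamma=a^2+bc\in Y.$$
Every class in $\Sigma$, and every $\pi\ne\pi_0$, is represented at $\mathfrak p$ by an element of $1+4O_{\mathfrak p}$. If $-1\notin Y$, this is already a contradiction.

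If $-1\in Y$, then $\det\gamma$ cannot involve $\pi_0$, because $\pi_0\notin Y$. So $\gamma\in I_{\pi_0}$. As $\gamma$ has trace zero, $\mu_{\pi_0}(\gamma)=-1$. This does not lie in $W_{\pi_0}$, again a contradiction. ∎

### 5.3 Choosing the primes

**Lemma 5.2.** Let $m$ be odd and let $\varphi:U\to\mathbf Z/m$ be onto. There are infinitely many good primes $\pi\equiv1\pmod{4\pi_0m}$ such that $U\to F_\pi^\times/F_\pi^{\times m}$ is onto with kernel $\ker\varphi$.

*Proof.* Let $L$ be the ray class field of $k$ modulo $4\pi_0m$ and all real places. It contains the $m$-th roots of unity.

The map $U/U^m\to L^\times/L^{\times m}$ is injective. Indeed, embed $L$ in $\mathbf C$. If a unit is an $m$-th power in $L$, its real $m$-th root lies in $L$. This root generates a real Galois extension of $k$. It is the only real $m$-th root, so it lies in $k$.

Kummer theory now gives $\mathrm{Gal}(L(U^{1/m})/L)\cong\mathrm{Hom}(U,\mathbf Z/m)$. By Chebotarev's theorem for $L(U^{1/m})/k$, infinitely many primes of $k$ have $\varphi$ as a Frobenius element.

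Such primes split completely in $L$, so they have totally positive generators $\pi\equiv1\pmod{4\pi_0m}$, and $m\mid\mathrm{Nm}\,\pi-1$. Their $m$-th power residue character on $U$ has kernel $\ker\varphi$. It is onto by counting. ∎

**Proof of Theorem 3.** Necessity follows from Theorem 4(a),(b).

For sufficiency, take $m=q+1$ and any surjection $\varphi:U\to\mathbf Z/m$. Let $\pi_1$ be given by Lemma 5.2, and let $W_{\pi_1}$ be the subgroup of elements of order prime to $m$. Let $\Pi$ consist of $\pi_1$, together with $\pi_0$ if $\pi_0\ne1$.

Then (ii) holds. The group $U^2$ maps onto each of $F_{\mathfrak p}^\times$, $\Omega_{\pi_0}$ and $\Omega_{\pi_1}$. These groups have pairwise coprime orders, so (i) holds. Proposition 5.1 gives a one-cusped manifold.

Adding further good primes $\pi\equiv1\pmod{4\pi_0}$ with $W_\pi=F_\pi^\times$ preserves (i), (ii) and the cusp group. By (3), the volumes are unbounded. ∎

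**Proposition 5.3.** Let $V<U^2$ have odd index and satisfy (D) at $\mathfrak p$. Suppose $\zeta_\ell\notin k^\sharp$ for all primes $\ell\mid q+1$. Suppose also that $-1\notin Y$ or $\sqrt{-1}\notin k^\sharp$. Then $N(\mathfrak a,V)$ bounds manifolds of arbitrarily large volume.

*Proof.* By the last hypothesis, $\Omega_{\pi_0}$ is absent or trivial.

The group $U^2/V$ is the odd part of $U^+/V$. So (D) gives an isomorphism
$$U^2/V\cong F_{\mathfrak p}^\times\times\prod_i\mathbf Z/m_i,$$
whose first component is reduction modulo $\mathfrak p$, with all $m_i$ odd.

Let $\varphi_i(v)$ be the $i$-th component of $v^2$. Choose distinct primes $\pi_i$ for the $\varphi_i$ by Lemma 5.2, and put $W_{\pi_i}=F_{\pi_i}^{\times m_i}$. Then $\rho$ has kernel $V$, and it is onto by counting.

Let $\ell\mid q+1$ be prime. Since $\zeta_\ell\notin k^\sharp$, Chebotarev's theorem gives a good prime $\alpha$ with $\mathrm{Nm}\,\alpha\not\equiv1\pmod\ell$. Add to $\Pi$ a new good prime $\pi$ with $\pi\equiv\alpha\pmod\ell$ and $\pi\equiv1\pmod{4\pi_0}$. Put $W_\pi=F_\pi^\times$, which has order prime to $\ell$.

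Doing this for each $\ell$ ensures (ii) without changing $\rho$. Proposition 5.1 applies, and further primes increase the volume as before. ∎

## 6. Proofs of Theorems 1 and 2 and the Corollary

**Proof of Theorem 1.** Necessity is Theorem 4(a),(b). If $U^+=U^2$, then (∗) holds and $k^\sharp$ is totally real. So Proposition 5.3 gives sufficiency. ∎

**Proof of Theorem 2.** Since $2$ is unramified, $(O/2)^\times$ has order $1$ or $3$.

Let $V=\langle\varepsilon^{2m}\rangle$. If $D\equiv1\pmod8$, the dyadic residue fields are $\mathbf F_2$ and (D) is automatic. If $D\equiv5\pmod 8$, then $F_{\mathfrak p}^\times$ has order $3$, and $U^+/V$ is cyclic of order $m$ or $2m$. In either case, (D) is equivalent to condition 3.

*Necessity.* Theorem 4 gives condition 1, the form $V=\langle\varepsilon^{2m}\rangle$, and condition 3.

Suppose $\mathrm{Nm}\,\varepsilon=-1$. Then $\delta=0$ by (H3), so $m$ is odd by Theorem 4(c). Taking norms shows that $\varepsilon^3\not\equiv1\pmod4$.

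Suppose $\mathrm{Nm}\,\varepsilon=1$. Let $A\in\mathrm{SL}_2(\mathbf Z)$ represent $\varepsilon$ on $\mathfrak a$, and put $e=3\delta(\mathfrak a,\langle\varepsilon\rangle)\in\mathbf Z$. By (H2) and Theorem 4(c),
$$2me\equiv4\pmod8 .$$

Let $\psi:\mathrm{SL}_2(\mathbf Z)\to\mathbf Z/12$ be the abelianization, normalized by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto1$. It sends $\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$ to $b-3$. So $\psi(A)=\pm e$ by (H2).

It is classical that $\psi$ modulo $2$ factors through $\mathrm{SL}_2(\mathbf Z/2)$, and $\psi$ modulo $4$ factors through $\mathrm{SL}_2(\mathbf Z/4)$. Since $A^3\equiv I\pmod 2$, the integer $e$ is even. Hence $m$ is odd and $e\equiv2\pmod4$. Therefore $A^3\not\equiv I\pmod 4$, that is, $\varepsilon^3\not\equiv1\pmod4$.

*Sufficiency.* We first check (∗), which has content only when $\mathrm{Nm}\,\varepsilon=1$. If $k(\sqrt\varepsilon)/k$ were unramified, then $\varepsilon\equiv x^2\pmod4$ for some $x\in O$. Since $x^3\equiv1\pmod2$, this would give $\varepsilon^3\equiv1\pmod4$, contrary to condition 2.

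Next, $-1\notin Y$. Indeed, $x^2\equiv-1\pmod{\mathfrak p^2}$ forces $x\equiv1\pmod{\mathfrak p}$, and hence $2\in\mathfrak p^2$.

If $D\equiv1\pmod8$, then $q+1=3$ and $3\nmid D$, so $k(\zeta_3)/k$ ramifies above $3$. If $D\equiv5\pmod8$, then $q+1=5$. In this case $k(\zeta_5)/k$ ramifies above $5$, because $5$ has ramification index $4$ in $\mathbf Q(\zeta_5)$. So Proposition 5.3 applies. ∎

**Proof of the Corollary.** A bounding Sol manifold is determined by a real quadratic order $R$ of discriminant $\Delta$, a class in $\mathrm{Pic}^+(R)$, and an integer $m\ge1$. Its monodromy is $\eta_\Delta^m$, where $\eta_\Delta>1$ generates the totally positive units of $R$.

By Theorem 4(a) and genus theory, $|\mathrm{Pic}^+(R)|\ll_\epsilon\Delta^\epsilon$. Siegel's theorem gives $|\mathrm{Pic}^+(R)|\log\eta_\Delta\gg_\epsilon\Delta^{1/2-\epsilon}$.

If the trace is at most $T$, then $\eta_\Delta^m\le T$, so $m\ll_\epsilon\Delta^{-1/2+2\epsilon}\log T$. In particular $\Delta\ll_\epsilon(\log T)^{2+O(\epsilon)}$. Summing $\Delta^{-1/2+3\epsilon}\log T$ over this range proves the bound. ∎

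## 7. Proof of Theorem 5

The field $k=\mathbf Q(\sqrt{13})$ has class number one and fundamental unit $\varepsilon=(3+\sqrt{13})/2$. The prime $2$ is inert, and $\varepsilon$ has order $3$ modulo $2$.

Let $\mathfrak q\mid23$ be the prime with $\sqrt{13}\equiv6$. Then $\varepsilon\equiv16$ has order $11$ modulo $\mathfrak q$. We have
$$\mathrm{Nm}(\varepsilon^{11}-1)=-510117=-23\cdot22179,\qquad 23\nmid22179.$$
So $\varepsilon$ has order $11\cdot23^{j-1}$ in $(O/\mathfrak q^j)^\times=(\mathbf Z/23^j)^\times$ for every $j\ge1$.

Identify $(O/2)^2$ with $\mathbf F_{16}$. Let $C<\mathrm{SL}_2(\mathbf F_4)$ be the group of norm-one elements, which has order $5$.

Identify $(O/\mathfrak q^j)^2$ with $(\mathbf Z/23^j)[i]$. Let $D_j<\mathrm{SL}_2(\mathbf Z/23^j)$ consist of the maps $z\mapsto\alpha z$ with $\alpha\bar\alpha=1$ and the maps $z\mapsto\alpha\bar z$ with $\alpha\bar\alpha=-1$.

Let $\Lambda_j<\mathrm{PSL}_2(O)$ be the image of the preimage of $C\times D_j$ in $\mathrm{SL}_2(O)$. For $j=0$, omit the second factor. These groups are nested, their indices tend to infinity, and $\Lambda_0$ has index $60/5=12$.

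*One cusp.* Since the class number is one, the cusps of $\Lambda_j$ are the orbits of $C\times D_j$ and the scalars $U$ on unimodular vectors modulo $2\mathfrak q^j$. The norm maps identify the $(C\times D_j)$-orbits with
$$\mathbf F_4^\times\times\big((\mathbf Z/23^j)^\times/\{\pm1\}\big).$$
The scalar $\varepsilon$ acts on this group by multiplication by $\varepsilon^2$. The group has order $33\cdot23^{j-1}$, or $3$ if $j=0$. By the orders computed above, $\varepsilon^2$ generates it. So there is one cusp.

*No torsion.* A noncentral element of finite order in $\mathrm{SL}_2(O)$ has trace $0$ or $\pm1$, since $\sqrt2,\sqrt3,\sqrt5\notin k$. An element of trace $\pm1$ has order $3$ modulo $2$, so it does not reduce into $C$.

An element $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ that reduces into $C$ must be the identity modulo $2$. Then $-1=a^2+bc\equiv1\pmod4$, which is impossible. So $\Lambda_0$, and with it every $\Lambda_j$, is torsion free. ∎
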